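\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Positive exterior powers of the tangent bundle: simpler proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Gachet's theorem that a rationally connected smooth projective variety of dimension $n$ with nef $\bigwedge^{n-1}T_X$ is Fano. It uses neither the Fulton--Lazarsfeld inequalities nor Mori theory. We also recover, by a single dimension count, her classifications for a strictly nef third or fourth exterior power.
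\end{abstract}

\section{Introduction}

A smooth projective variety $X$ of dimension $n$ is Fano if the top exterior power of its tangent bundle is ample. One may ask whether a weaker positivity property of a lower exterior power $\bigwedge^rT_X$ already forces $X$ to be Fano, and whether it determines $X$.

For $r=1$ and $r=2$, ampleness leaves only projective spaces and quadrics, by Mori \cite{Mor79} and Cho and Sato \cite{CS95}. Li, Ou and Yang \cite{LOY19} reached the same conclusion from strict nefness. They also proved that $X$ is rationally connected whenever $\bigwedge^rT_X$ is strictly nef for some $1\le r\le n$ \cite[Theorem 1.2]{LOY19}.

The cases $r=3$, $4$ and $n-1$ were treated by Gachet \cite{Gac22}. The purpose of this paper is to simplify the proofs of her theorems, starting with the main one.

\begin{theorem}[{\cite[Theorem 1.2]{Gac22}}]\label{main}
Let $X$ be a rationally connected smooth projective variety of dimension $n\ge2$. If $\bigwedge^{n-1}T_X$ is nef, then $X$ is Fano.
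\end{theorem}

Gachet's proof is also the basis of Watanabe's extension to all $r<n$ \cite[Proposition 1.4]{Wat23}. As in the work of Demailly, Peternell and Schneider \cite[Proposition 3.10]{DPS94}, it starts from $\chi(X,\O_X)=1$ and the Riemann--Roch formula. It then calls on three substantial results. The Chern number inequalities for nef bundles \cite[Corollary 2.7]{DPS94}, which rest on the Fulton--Lazarsfeld positivity of Schur polynomials, show that $-K_X$ is big. The base-point-free theorem makes it semiample. Kawamata's theorem on rational curves in exceptional loci makes it ample.

We keep the starting point and use none of these three results. A non-zero Chern number yields one non-zero tensor field vanishing on an ample divisor $H$. Its first non-zero derivative along a curve $C$ gives $H\cdot C\le c\,(-K_X\cdot C)$, with $c$ independent of $C$. This is the whole proof, and it occupies Sections \ref{sec-lemmas} and \ref{sec-main}.

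The classification results of \cite{Gac22} all follow from Theorem \ref{main} and the next statement.

\begin{theorem}\label{class}
Let $X$ be a rationally connected smooth projective variety of dimension $n$ with $\rho(X)\ge2$. Let $\iota\ge3$ be an integer such that $-K_X\cdot C\ge\iota$ for all rational curves $C\subset X$. Then $n\ge2\iota-2$. Moreover:
\begin{enumerate}
\item[(i)] if $n=2\iota-2$, then $X\simeq\P^{\iota-1}\times\P^{\iota-1}$;
\item[(ii)] if $n=2\iota-1$ and $X$ is Fano, then $X$ is isomorphic to one of
$$\P^{\iota-1}\times Q^\iota;\quad \P^{\iota-1}\times\P^\iota;\quad \P(T_{\P^\iota});\quad \P\big(\O_{\P^\iota}^{\oplus(\iota-1)}\oplus\O_{\P^\iota}(1)\big).$$
\end{enumerate}
\end{theorem}

\begin{corollary}[{\cite[Theorems 1.3 and 1.5]{Gac22}}]\label{cor-length}
Let $X$ be a rationally connected smooth projective variety of dimension $n$, and let $r\in\{3,4\}$. Suppose that $n\ge2r-2$ and that $-K_X\cdot C\ge n+2-r$ for all rational curves $C\subset X$. Then $X$ is Fano with $\rho(X)=1$, or $X\simeq\P^{r-1}\times\P^{r-1}$.
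\end{corollary}

\begin{corollary}[{\cite[Theorem 1.2, Corollaries 1.4 and 1.6]{Gac22}}]\label{cor-strict}
Let $X$ be a smooth projective variety of dimension $n$, and let $r\in\{3,4,n-1\}$ with $1\le r<n$. If $\bigwedge^rT_X$ is strictly nef, then $X$ is Fano. Suppose in addition that $\rho(X)\ge2$. If $r=3$, then $X\simeq\P^2\times\P^2$. If $r=4$, then $X$ is isomorphic to one of
$$\P^2\times Q^3;\quad\P^2\times\P^3;\quad\P(T_{\P^3});\quad\P\big(\O_{\P^3}^{\oplus2}\oplus\O_{\P^3}(1)\big);\quad\P^3\times\P^3.$$
\end{corollary}

For Fano varieties, Theorem \ref{class} is known. The inequality is due to Wi\'sniewski \cite{Wis90}, case (i) to Occhetta \cite[Corollary 4.3]{Occ06}, and case (ii) to Watanabe \cite{Wat24b}, who also rederived the two lists of Corollary \ref{cor-strict} in \cite{Wat24a}.

In \cite{Gac22} and \cite{Wat24b}, as here, the work lies in finding a projective bundle structure on $X$. Both papers go through the possible types of Mori contractions, and both use the description of divisorial contractions of large length in \cite{AO02}. The first also needs quotients by unsplit families \cite{BCD07} and the classification of Fano fivefolds of index three \cite{Wis91b}. The second needs Lazarsfeld's theorem on smooth images of projective spaces. We replace this analysis by two short lemmas on the dimensions of fibres, which treat (i) and (ii) together. The general results that we still quote are stated in Section \ref{sec-recall}. The final identification of the projective bundle follows the earlier proofs.

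\bigskip

\noindent{\bf Conventions.} The ground field is $\C$. Varieties and curves are irreducible and reduced, and $Q^d$ is the smooth quadric of dimension $d$. The bundle $\P(E)$ parametrizes rank one quotients of $E$. We call $E$ nef, respectively strictly nef, if $\O_{\P(E)}(1)$ has non-negative, respectively positive, degree on every curve. Pull-backs, quotients, tensor products and exterior powers of nef bundles are nef \cite[Theorem 6.2.12]{Laz04}. A \emph{Mori contraction} is the contraction of one $K_X$-negative extremal ray.

\section{Two lemmas on sections}\label{sec-lemmas}

The first lemma produces a section. A \emph{Chern number} of a vector bundle on an $n$-dimensional variety is the degree of a monomial of weight $n$ in its Chern classes.

\begin{lemma}\label{section}
Let $X$ be a smooth projective variety of dimension $n$ with a very ample divisor $H$. Let $E$ be a nef vector bundle on $X$ with a non-zero Chern number. Then $E^{\otimes m}\otimes\O_X(-H)$ has a non-zero section for some $m\ge1$.
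\end{lemma}

\begin{proof}
Let $e$ be the rank of $E$, and let $s_k$ be the push-forward to $X$ of $c_1(\O_{\P(E)}(1))^{e-1+k}$. These Segre classes satisfy $c(E^*)=(1+s_1+s_2+\cdots)^{-1}$ \cite[Sections 3.1 and 3.2]{Ful98}. So the Chern classes of $E$ are polynomials in the $s_k$, and there are $k_1,\dots,k_n\ge0$ with sum $n$ such that the number $s_{k_1}\cdots s_{k_n}$ is non-zero.

Consider the fibre product of $n$ copies of $\P(E)$,
$$p:P=\P(E)\times_X\cdots\times_X\P(E)\to X,$$
which has dimension $ne$. Let $\xi_1,\dots,\xi_n$ be the tautological classes of the factors. By the projection formula,
$$\xi_1^{e-1+k_1}\cdots\xi_n^{e-1+k_n}=s_{k_1}\cdots s_{k_n}\ne0.$$
The $\xi_i$ are nef, so every monomial of degree $ne$ in them is non-negative. Hence the nef class $\xi=\xi_1+\dots+\xi_n$ satisfies $\xi^{ne}>0$, and is big \cite[Theorem 2.2.16]{Laz04}. By Kodaira's lemma \cite[Proposition 2.2.6]{Laz04}, for some $a\ge1$ we have
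$$0\ne H^0\big(P,\O_P(a\xi-p^*H)\big)=H^0\big(X,(S^aE)^{\otimes n}\otimes\O_X(-H)\big).$$
As $S^aE$ is a direct summand of $E^{\otimes a}$, we can take $m=an$.
\end{proof}

A section may vanish identically on a given curve. The second lemma remedies this by differentiation.

\begin{lemma}\label{jet}
Let $V$ be a vector bundle with a non-zero section on a smooth projective variety $X$. There is an integer $k$ such that, for every curve $C\subset X$, the bundle $(\Omega_X^{\otimes j}\otimes V)|_C$ has a non-zero section for some $0\le j\le k$.
\end{lemma}

\begin{proof}
Let $s$ be the section. The Zariski closed sets $\{x\in X\mid\operatorname{ord}_xs\ge i\}$ decrease with $i$ and have empty intersection. So the vanishing order of $s$ is bounded on $X$ by some $k$.

Given $C$, let $j=\min_{x\in C}\operatorname{ord}_xs$. Restrict to $C$ the exact sequence of jet bundles
$$0\to S^j\Omega_X\otimes V\to J^jV\to J^{j-1}V\to0,$$
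where $J^{-1}V=0$. The $(j-1)$-jet of $s$ vanishes at every point of $C$, and its $j$-jet does not. The $j$-jet is therefore a non-zero section of $(S^j\Omega_X\otimes V)|_C\subset(\Omega_X^{\otimes j}\otimes V)|_C$.
\end{proof}

\begin{remark}
Both devices are classical. Products of Segre classes are computed on fibre products in \cite[Section 3.1]{Ful98}, and sections are differentiated to obtain inequalities on curves in \cite{EKL95}. Our use of Lemma \ref{jet} is an elementary counterpart of Demailly's regularization theorem \cite{Dem92}, where a nef twist of $T_X$ controls how far an effective divisor is from being nef.
\end{remark}

\section{The case of $\bigwedge^{n-1}T_X$}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{main}]
Set $L=-K_X$ and $E=\bigwedge^{n-1}T_X\simeq\Omega_X(L)$. Since $E$ is nef, so are
$$\det E\simeq\O_X((n-1)L)\qquad\text{and}\qquad N:={\textstyle\bigwedge^{n-1}}E\simeq E^*\otimes\det E\simeq T_X((n-2)L).$$
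In particular, $L$ is nef.

We have $T_X\simeq E^*(L)$ and $c_1(E)=(n-1)L$, so the Chern classes of $X$ are rational polynomials in those of $E$. By the Hirzebruch--Riemann--Roch formula, $\chi(X,\O_X)$ is thus a linear combination of Chern numbers of $E$. As $X$ is rationally connected, $\chi(X,\O_X)=1$ \cite[Corollary 4.18]{Deb01}, and one of these numbers is non-zero. Fix a very ample divisor $H$. Lemma \ref{section} gives $m\ge1$ such that
$$V=E^{\otimes m}\otimes\O_X(-H)\simeq\Omega_X^{\otimes m}\otimes\O_X(mL-H)$$
has a non-zero section. Let $k$ be as in Lemma \ref{jet}.

Let $C\subset X$ be any curve. For some $j\le k$, there is a non-zero morphism $T_X^{\otimes(m+j)}|_C\to\O_C(mL-H)$. After a twist, it becomes a non-zero morphism
$$N^{\otimes(m+j)}|_C\to\O_C\big((m+(n-2)(m+j))L-H\big).$$
On the normalization of $C$, its image is a line bundle quotient of a nef bundle. So the image has non-negative degree, and so does the target. Set $c=m+(n-2)(m+k)$. Since $L$ is nef, we obtain
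$$(cL-H)\cdot C\ge0.$$
The positive integer $c$ does not depend on $C$. Hence $cL-H$ is nef, and $cL=(cL-H)+H$ is ample.
\end{proof}

\section{Fibres of Mori contractions}

This section proves Theorem \ref{class}. It is independent of the previous two. Throughout, $X$ is a rationally connected smooth projective variety of dimension $n$ with $\rho(X)\ge2$, and $\iota\ge3$ is an integer such that $-K_X\cdot C\ge\iota$ for all rational curves $C\subset X$.

\subsection{Generalities}\label{sec-recall}

Besides the Cone Theorem and basic facts on deformations of rational curves, we use the following results.

\begin{enumerate}
\item[(A)] \emph{The Ionescu--Wi\'sniewski inequality} \cite[Theorem 0.4]{Ion86}, \cite[Theorem 1.1]{Wis91a}. Let $\pi$ be a Mori contraction of $X$, and let $\mathrm{Exc}(\pi)$ be the union of its positive-dimensional fibres. Every irreducible component $F$ of such a fibre satisfies
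$$\dim\mathrm{Exc}(\pi)+\dim F\ge n+\iota-1.$$
Thus $\dim F\ge\iota-1$, and $\dim F\ge\iota$ if $\pi$ is birational.

\item[(B)] Let $Y$ be a Fano manifold of dimension $d$. If all its rational curves have anticanonical degree at least $d+1$, then $Y\simeq\P^d$ \cite{CMSB02,Keb02}. If they all have degree at least $d$, then $Y\simeq\P^d$ or $Y\simeq Q^d$ \cite{DH17}.

\item[(C)] If all fibres of a Mori contraction of a projective manifold have dimension $d$, and the least anticanonical degree of a contracted rational curve is $d+1$, then the contraction is a $\P^d$-bundle over a smooth base \cite[Theorem 1.3]{HN13}.

\item[(D)] A vector bundle on $\P^d$, or on $Q^d$ with $d\ge3$, is trivial if it is trivial on every line \cite[Proposition 1.2]{AW01}. A bundle of rank $d$ on $\P^d$ with the same splitting type on every line is a sum of line bundles, or a twist of $T_{\P^d}$ or of $\Omega_{\P^d}$ \cite{Sat76,EHS80}.
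\end{enumerate}

\subsection{Finding a projective bundle}

\begin{proposition}\label{bundle}
We have $n\ge2\iota-2$. If $n=2\iota-2$, or if $n=2\iota-1$ and $X$ is Fano, then $X$ is a $\P^{\iota-1}$-bundle over a smooth projective variety.
\end{proposition}

Two lemmas are needed. The first is a variant of Mori's bend-and-break argument, in the spirit of \cite{Wis90}. It applies to every fibre of a contraction of any type.

\begin{lemma}\label{upper}
Let $\pi:X\to Y$ be a surjective morphism to a projective variety of positive dimension. Every fibre $G$ of $\pi$ has an irreducible component of dimension at most $n+1-\iota$.
\end{lemma}

\begin{proof}
Fix an ample divisor $H$ on $X$. Any two points of $X$ are joined by a chain of rational curves, so some rational curve meets $G$ without lying in $G$. Choose such a curve $C$ with $H\cdot C$ minimal. Parametrize it birationally by $f:\P^1\to X$, with $f(0)\in G$ and $x:=f(\infty)\notin G$. Let $F$ be a component of $G$ through $f(0)$, and suppose that $\dim F\ge n+2-\iota$.

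The morphisms $g:\P^1\to X$ with $g(\infty)=x$ form a space of dimension at least $-K_X\cdot C\ge\iota$ at $f$ \cite[Chapter 2]{Deb01}. Since $X$ is smooth, those that also satisfy $g(0)\in F$ form a space of dimension at least $\iota-(n-\dim F)\ge2$ at $f$. The reparametrizations of $f$ account for only one dimension, because $f^{-1}(x)$ and $f^{-1}(F)$ are finite. So $f$ deforms in this space, over a smooth curve $T$, in such a way that the images sweep out a surface.

Let $B$ be the smooth compactification of $T$. Let $S$ be the normalization of the closure of the image of $\P^1\times T$ in $X\times B$, with its projection $u:S\to X$. Every fibre of $S\to B$ is a connected union of rational curves, none contracted by $u$, of total $u^*H$-degree $H\cdot C$. Its image contains $x$ and meets $G$. So the image of one of its components meets $G$ without lying in $G$. By the minimality of $H\cdot C$, the fibre has only this component, with multiplicity one. Hence $S\to B$ is a $\P^1$-bundle \cite[Theorem II.2.8]{Kol96}, and $\rho(S)=2$.

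The points $0$ and $\infty$ define sections $\sigma_0$ and $\sigma_\infty$ of $S\to B$, with $u(\sigma_0)\subset F$ and $u(\sigma_\infty)=\{x\}$. They are disjoint, and $\sigma_\infty^2<0$ because $u$ is generically finite. So their classes form a basis of $N_1(S)$. Both are contracted by $\pi\circ u$, which is therefore constant. This contradicts $x\notin G$.
\end{proof}

\begin{definition}
A fibre of a Mori contraction of $X$ is \emph{large} if all its irreducible components have dimension at least $\iota$.
\end{definition}

We shall intersect fibres of two contractions without knowing which of their components meet. This is why the definition involves all components, and why we need the following complement to (C).

\begin{lemma}\label{large}
A Mori contraction $\pi:X\to Y$ without large fibres is a $\P^{\iota-1}$-bundle over a smooth base.
\end{lemma}

\begin{proof}
By (A), $\pi$ is not birational, and every fibre has a component of dimension exactly $\iota-1$. By adjunction and (B), the fibres over a dense open set $Y^0\subset Y$ are isomorphic to $\P^{\iota-1}$. Their lines have anticanonical degree $\iota$. In view of (C), it is enough to show that every fibre $G$ is irreducible.

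Let $F$ be a component of $G$ of dimension $\iota-1$, and let $x\in F$ lie on no other component. Near $x$, all fibres of $\pi$ have dimension $\iota-1=n-\dim Y$, by semicontinuity. A holomorphic map from an $n$-dimensional manifold to a normal variety $Y$ with fibres of dimension $n-\dim Y$ is open \cite[Section 3.10]{Fis76}. So $\pi$ is open near $x$, for the Euclidean topology.

Let $z\in G$. Choose points $z_k\in\pi^{-1}(Y^0)$ converging to $z$. By openness, there are points $x_k$ converging to $x$ with $\pi(x_k)=\pi(z_k)$. Join $x_k$ and $z_k$ by a line in their common fibre. These lines all have the same numerical class, so a subsequence converges in the Chow variety of $X$. The limit cycle lies in $G$, contains $x$ and $z$, and has rational components \cite[Proposition II.2.2]{Kol96}. Its anticanonical degree is $\iota$, so it is irreducible. As it passes through $x$, it lies in $F$. Thus $z\in F$, and $G=F$.
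\end{proof}

\begin{remark}
That such lines cannot break is also the starting point of \cite[Section 3]{HN13}. For fibres with a one-dimensional component, a similar purity statement is proved in \cite[Section 4]{AW98}.
\end{remark}

\begin{proof}[Proof of Proposition \ref{bundle}]
Since $X$ contains a rational curve, $K_X$ is not nef, and $X$ has a Mori contraction. Its target is not a point, as $\rho(X)\ge2$. Applying (A) and Lemma \ref{upper} to a positive-dimensional fibre gives $\iota-1\le n+1-\iota$, that is, $n\ge2\iota-2$. If $n=2\iota-2$, no fibre is large by Lemma \ref{upper}, and Lemma \ref{large} concludes.

Now let $X$ be Fano with $n=2\iota-1$. Its Mori cone is generated by finitely many $K_X$-negative extremal rays, and there are at least two of them. By Lemma \ref{large}, we may assume for a contradiction that every Mori contraction has a large fibre. Note that
\begin{equation}\tag{$\ast$}\label{disjoint}
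\text{large fibres of two distinct Mori contractions are disjoint.}
\end{equation}
Indeed, two components through a common point would meet in dimension at least $2\iota-n=1$, whereas no curve is contracted by both maps.

Suppose that some Mori contraction $\pi:X\to Y$ is not birational. By (A), $\dim Y\le n-(\iota-1)=\iota$. Let $G'$ be a large fibre of another Mori contraction. The map $\pi$ is finite on $G'$, so $\pi(G')=Y$. Then $G'$ meets a large fibre of $\pi$, contrary to \eqref{disjoint}.

So all Mori contractions are birational, and by (A) all their positive-dimensional fibres are large. Let $\pi$ be one of them, with ray $R$. By Lemma \ref{upper}, a positive-dimensional fibre of $\pi$ has a component of dimension at most $\iota$. By (A), $\mathrm{Exc}(\pi)$ then contains a prime divisor $D$. We finish as in \cite{Gac22,Wat24b}. The effective divisor $D$ is positive on some extremal ray $R'$, and it is negative on $R$ by the negativity lemma, so $R'\ne R$. A curve with class in $R'$ meets $D$, hence meets a positive-dimensional fibre of $\pi$. This contradicts \eqref{disjoint} again.
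\end{proof}

\subsection{Identifying the projective bundle}

It remains to run the argument with minimal sections of \cite[Lemme 2.5]{BCDD03}, as is done in \cite{Gac22,Wat24a}.

\begin{proof}[Proof of Theorem \ref{class}]
Proposition \ref{bundle} gives the inequality. In cases (i) and (ii), it also gives a $\P^{\iota-1}$-bundle $X\to Y$, where $Y$ is smooth and rationally connected, of dimension $\iota-1$ and $\iota$ respectively.

Let $C\subset Y$ be a rational curve. Over its normalization, the bundle becomes $\P(\bigoplus_{i=1}^\iota\O_{\P^1}(a_i))$, with $0=a_1\le\dots\le a_\iota$. The relative anticanonical divisor has degree $-\sum a_i$ on the section given by the quotient $\O_{\P^1}(a_1)$. This section maps birationally to a rational curve $C'\subset X$, so
\begin{equation}\tag{$\ast\ast$}\label{minimal}
-K_Y\cdot C=-K_X\cdot C'+\sum a_i\ge\iota+\sum a_i\ge\iota.
\end{equation}
Since $\dim Y\le\iota<2\iota-2$, the inequality of Proposition \ref{bundle}, applied to $Y$, rules out $\rho(Y)\ge2$. So $Y$ is Fano. By (B), it is $\P^{\iota-1}$ in case (i), and $Q^\iota$ or $\P^\iota$ in case (ii). These varieties are rational, so their Brauer group is trivial, and $X\simeq\P(V)$ for a vector bundle $V$ of rank $\iota$ on $Y$.

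Now apply \eqref{minimal} to a line. It gives $\sum a_i=0$ on $\P^{\iota-1}$ and $Q^\iota$, and $\sum a_i\le1$ on $\P^\iota$. So the splitting type of $V$ on a line is $(a,\dots,a)$ or, on $\P^\iota$ only, $(a,\dots,a,a+1)$. This type is determined by the degree of $V$ on the line, hence is the same for all lines. After twisting $V$, we may assume that $a=0$.

If the type is $(0,\dots,0)$, then $V$ is trivial by (D), and $X\simeq\P^{\iota-1}\times Y$. Otherwise $Y=\P^\iota$ and the type is $(0,\dots,0,1)$. No twist of $\Omega_{\P^\iota}$ has this type, since $\iota\ge3$. By (D), $V$ is then $\O_{\P^\iota}^{\oplus(\iota-1)}\oplus\O_{\P^\iota}(1)$ or $T_{\P^\iota}(-1)$.
\end{proof}

\section{The cases of $\bigwedge^3T_X$ and $\bigwedge^4T_X$}

\begin{proof}[Proof of Corollary \ref{cor-length}]
If $\rho(X)=1$, then $-K_X$ is ample, being positive on a rational curve. Otherwise, apply Theorem \ref{class} with $\iota=n+2-r\ge r\ge3$. The inequality $n\ge2\iota-2$ reads $n\le2r-2$. So $n=2r-2$ and $\iota=r$, and we are in case (i).
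\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-strict}]
By \cite[Theorem 1.2]{LOY19}, recalled in the introduction, $X$ is rationally connected. If $r=n-1$, it is Fano by Theorem \ref{main}.

Let $r\in\{3,4\}$. We bound the degrees of rational curves as in \cite{LOY19,Gac22}. Let $f:\P^1\to X$ be the normalization of a rational curve $C$, and let $b_1\le\dots\le b_n$ be the splitting type of $f^*T_X$. Strict nefness gives $b_1+\dots+b_r\ge1$, hence $b_i\ge1$ for $i\ge r$. The differential of $f$ is non-zero, so $b_n\ge2$. As $r<n$, we get
$$-K_X\cdot C\ge1+(n-r-1)+2=n+2-r.$$
Corollary \ref{cor-length} now applies, except when $(r,n)=(4,5)$. In that case $r=n-1$, so $X$ is Fano. If moreover $\rho(X)\ge2$, Theorem \ref{class}(ii) with $\iota=3$ gives the four fivefolds of the list.
\end{proof}

\begin{thebibliography}{BCDD03}

\bibitem[AO02]{AO02} M.~Andreatta and G.~Occhetta. Special rays in the Mori cone of a projective variety. \emph{Nagoya Math. J.} 168 (2002), 127--137.

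\bibitem[AW98]{AW98} M.~Andreatta and J.~A.~Wi\'sniewski. On contractions of smooth varieties. \emph{J. Algebraic Geom.} 7 (1998), 253--312.

\bibitem[AW01]{AW01} M.~Andreatta and J.~A.~Wi\'sniewski. On manifolds whose tangent bundle contains an ample subbundle. \emph{Invent. Math.} 146 (2001), 209--217.

\bibitem[BCDD03]{BCDD03} L.~Bonavero, C.~Casagrande, O.~Debarre and S.~Druel. Sur une conjecture de Mukai. \emph{Comment. Math. Helv.} 78 (2003), 601--626.

\bibitem[BCD07]{BCD07} L.~Bonavero, C.~Casagrande and S.~Druel. On covering and quasi-unsplit families of curves. \emph{J. Eur. Math. Soc.} 9 (2007), 45--57.

\bibitem[CMSB02]{CMSB02} K.~Cho, Y.~Miyaoka and N.~I.~Shepherd-Barron. Characterizations of projective space and applications to complex symplectic manifolds. \emph{Adv. Stud. Pure Math.} 35 (2002), 1--88.

\bibitem[CS95]{CS95} K.~Cho and E.~Sato. Smooth projective varieties with the ample vector bundle $\bigwedge^2T_X$ in any characteristic. \emph{J. Math. Kyoto Univ.} 35 (1995), 1--33.

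\bibitem[Deb01]{Deb01} O.~Debarre. \emph{Higher-dimensional algebraic geometry}. Springer, 2001.

\bibitem[DH17]{DH17} T.~Dedieu and A.~H\"oring. Numerical characterisation of quadrics. \emph{Algebr. Geom.} 4 (2017), 120--135.

\bibitem[Dem92]{Dem92} J.-P.~Demailly. Regularization of closed positive currents and intersection theory. \emph{J. Algebraic Geom.} 1 (1992), 361--409.

\bibitem[DPS94]{DPS94} J.-P.~Demailly, T.~Peternell and M.~Schneider. Compact complex manifolds with numerically effective tangent bundles. \emph{J. Algebraic Geom.} 3 (1994), 295--345.

\bibitem[EKL95]{EKL95} L.~Ein, O.~K\"uchle and R.~Lazarsfeld. Local positivity of ample line bundles. \emph{J. Differential Geom.} 42 (1995), 193--219.

\bibitem[EHS80]{EHS80} G.~Elencwajg, A.~Hirschowitz and M.~Schneider. Les fibr\'es uniformes de rang au plus $n$ sur $\P_n(\C)$ sont ceux qu'on croit. In \emph{Vector bundles and differential equations (Nice, 1979)}, Progr. Math. 7, Birkh\"auser, 1980, 37--63.

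\bibitem[Fis76]{Fis76} G.~Fischer. \emph{Complex analytic geometry}. Lecture Notes in Math. 538, Springer, 1976.

\bibitem[Ful98]{Ful98} W.~Fulton. \emph{Intersection theory}. Second edition, Springer, 1998.

\bibitem[Gac22]{Gac22} C.~Gachet. Positivity of higher exterior powers of the tangent bundle. arXiv:2207.10854.

\bibitem[HN13]{HN13} A.~H\"oring and C.~Novelli. Mori contractions of maximal length. \emph{Publ. Res. Inst. Math. Sci.} 49 (2013), 215--228.

\bibitem[Ion86]{Ion86} P.~Ionescu. Generalized adjunction and applications. \emph{Math. Proc. Cambridge Philos. Soc.} 99 (1986), 457--472.

\bibitem[Keb02]{Keb02} S.~Kebekus. Characterizing the projective space after Cho, Miyaoka, Mori and Shepherd-Barron. In \emph{Complex geometry (G\"ottingen, 2000)}, Springer, 2002, 147--155.

\bibitem[Kol96]{Kol96} J.~Koll\'ar. \emph{Rational curves on algebraic varieties}. Springer, 1996.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld. \emph{Positivity in algebraic geometry I, II}. Springer, 2004.

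\bibitem[LOY19]{LOY19} D.~Li, W.~Ou and X.~Yang. On projective varieties with strictly nef tangent bundles. \emph{J. Math. Pures Appl.} 128 (2019), 140--151.

\bibitem[Mor79]{Mor79} S.~Mori. Projective manifolds with ample tangent bundles. \emph{Ann. of Math.} 110 (1979), 593--606.

\bibitem[Occ06]{Occ06} G.~Occhetta. A characterization of products of projective spaces. \emph{Canad. Math. Bull.} 49 (2006), 270--280.

\bibitem[Sat76]{Sat76} E.~Sato. Uniform vector bundles on a projective space. \emph{J. Math. Soc. Japan} 28 (1976), 123--132.

\bibitem[Wat23]{Wat23} K.~Watanabe. Positivity of the exterior power of the tangent bundles. \emph{Proc. Japan Acad. Ser. A Math. Sci.} 99 (2023), 77--80.

\bibitem[Wat24a]{Wat24a} K.~Watanabe. Classification of smooth Fano varieties with large pseudoindex. arXiv:2402.14283.

\bibitem[Wat24b]{Wat24b} K.~Watanabe. Fano varieties of middle pseudoindex. arXiv:2403.14065.

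\bibitem[Wi\'s90]{Wis90} J.~A.~Wi\'sniewski. On a conjecture of Mukai. \emph{Manuscripta Math.} 68 (1990), 135--141.

\bibitem[Wi\'s91a]{Wis91a} J.~A.~Wi\'sniewski. On contractions of extremal rays of Fano manifolds. \emph{J. Reine Angew. Math.} 417 (1991), 141--157.

\bibitem[Wi\'s91b]{Wis91b} J.~A.~Wi\'sniewski. On Fano manifolds of large index. \emph{Manuscripta Math.} 70 (1991), 145--152.

\end{thebibliography}

\end{document}
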